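\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}

\def\F{\mathfrak F}
\def\Q{\mathfrak Q}
\def\R{\mathbb R}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\begin{document}

\title[Sharp stability for the Riesz potential]{A pigeonhole proof of the sharp stability\\ for the Riesz potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the Riesz energy deficit of a set controls the square of its Fraenkel asymmetry. It uses the classical Riesz inequality, the pigeonhole principle and the expansion of a square, and it yields an explicit constant for all $N\geq 2$ and $0<\alpha<N$.
\end{abstract}

\maketitle

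\section{Introduction}

Let $B$ be the unit ball of $\R^N$ centered at the origin, and let $\omega_N$ be its volume. According to the \emph{Riesz inequality}, if $E\subseteq\R^N$ is measurable with $|E|=\omega_N$ and $h:(0,\infty)\to[0,\infty)$ is nonincreasing, then
\begin{equation}\label{Riesz}
\int_E\int_E h(|x-y|)\,dy\,dx\leq \int_B\int_B h(|x-y|)\,dy\,dx\,.
\end{equation}
See \cite[Theorem~3.7]{LL}; there $h$ vanishes at infinity, but adding a constant to $h$ changes both sides by the same amount. In particular, for $0<\alpha<N$ the energy
\[
\F(E)=\int_E\int_E\frac 1{|x-y|^{N-\alpha}}\,dy\,dx
\]
is largest when $E$ is a ball. The stability problem asks how close to a ball a set of almost maximal energy must be. Writing $B_z=z+B$, define the deficit and the Fraenkel asymmetry of $E$ by
\begin{align*}
D(E)=\F(B)-\F(E)\,, && \delta(E)=\inf_{z\in\R^N}|E\Delta B_z|\,.
\end{align*}
Our purpose is to give a simple proof of the following known answer.

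\begin{maintheorem}[Sharp stability]\label{main}
Let $N\geq 2$ and $0<\alpha<N$. Every measurable set $E\subseteq\R^N$ of volume $\omega_N$ satisfies
\begin{equation}\label{sharp}
\delta(E)\leq C(N,\alpha)\sqrt{D(E)}\,,\qquad\text{where}\quad C(N,\alpha)=16\,\sqrt{\frac{N\,8^{N-\alpha}}{N-\alpha}}\,.
\end{equation}
\end{maintheorem}

Apart from the value of the constant, \eqref{sharp} is due to Burchard and Chambers \cite{BC} for $N=3$, $\alpha=2$, and to Fusco and Pratelli \cite{FP} for $1<\alpha<N$. The proof in \cite{FP} passes to nearly spherical sets by concentration-compactness, mass transportation and a topological argument, and then expands the energy in spherical harmonics; see also \cite{BC2}. Frank and Lieb \cite{FL} covered the whole range $0<\alpha<N$, building on Christ's stability theorem for the Riesz--Sobolev inequality \cite{C}.

A far more elementary proof was found by Yan and Yao \cite{YY}, and we follow their plan. They observed that, by \eqref{Riesz}, the deficit controls $\Q(E)-\Q(B)$, where $\Q$ is the energy whose kernel is $|x-y|^2$ truncated at a fixed height. If the diameter of $E$ is so small that the truncation is inactive, then $\Q(E)$ is a multiple of the moment of inertia of $E$ about its barycenter, and for this quantity stability is easy. The difficulty thus lies with sets of large or infinite diameter. Yan and Yao distinguish whether or not some ball of radius $5$ contains more than nine tenths of the mass. If none does, they estimate $\Q(E)$ directly. Otherwise they bring in the distant mass by a measure preserving map, and reduce the problem to the bounded competitor so obtained.

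Another treatment of truncated second moments appears in the recent preprint \cite[Section~7]{G}, in connection with the fractional isoperimetric inequality. There the set is projected onto a ball, whose center is selected by means of the auxiliary functional $z\mapsto\int_E\int_{|x|}^{|x-z|}\min\{t,L\}\,dt\,dx$. This device can also be used to prove Theorem~\ref{main}, with a better constant than ours. To do so one has to show that the functional attains its minimum, compute its first variation, and use that the projection is a contraction.

The contribution of this note is a way to dispense with both constructions. Consider the points $x\in E$ such that more than half of $E$ lies within distance $4$ of $x$. By the pigeonhole principle they form a set of diameter at most $8$, and its ordinary barycenter is a good center for the whole of $E$. Indeed, on this set the truncation is inactive, while every other point is far from half of $E$ and so contributes enough to $\Q(E)$ by itself. This takes two displayed lines, see Lemma~\ref{center}. The set $E$ is never modified, concentrated and dispersed sets are treated alike, and there is no auxiliary problem to solve.

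The two remaining steps, Lemma~\ref{comparison} and the computation~\eqref{layer}, are essentially those of \cite[Section~3]{YY}, and the second goes back to \cite[Lemma~1]{BC}. Locating a center through balls that contain a majority of the mass is a familiar idea in robust statistics, see \cite{NY,HS}. The only result that the proof of Theorem~\ref{main} takes from the literature is \eqref{Riesz}.

\section{Reduction to a moment of inertia}

From now on $0<\alpha<N$, and $E\subseteq\R^N$ is a measurable set with $|E|=\omega_N$. We write $B_x(r)$ for the open ball of center $x$ and radius $r$, and $a\wedge b=\min\{a,b\}$. We also set
\begin{align*}
w(x)=|x|^2\wedge 2\,, && \kappa=\frac{N-\alpha}2\,8^{\alpha-N-2}\,.
\end{align*}
In this section we bound the deficit from below by a single integral.

\begin{prop}\label{reduction}
There is a point $z\in\R^N$ such that
\begin{equation}\label{weighted}
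D(E)\geq 2\kappa\,\omega_N\int_{E\Delta B_z}|w(x-z)-1|\,dx\,.
\end{equation}
\end{prop}

\subsection{A truncated quadratic energy}

Following \cite{YY}, we compare $\F$ with
\[
\Q(E)=\int_E\int_E \big(|x-y|^2\wedge 64\big)\,dy\,dx\,.
\]

\begin{lemma}\label{comparison}
One has $D(E)\geq\kappa\big(\Q(E)-\Q(B)\big)$.
\end{lemma}
\begin{proof}
The function $h(t)=t^{\alpha-N}+\kappa\,(t^2\wedge 64)$ is positive and continuous. It clearly decreases for $t\geq 8$, and for $0<t<8$ we have
\[
h'(t)=(N-\alpha)\,t\,\big(8^{\alpha-N-2}-t^{\alpha-N-2}\big)<0\,.
\]
Hence \eqref{Riesz} gives $\F(E)+\kappa\Q(E)\leq\F(B)+\kappa\Q(B)$, and the right hand side is finite because $\alpha>0$.
\end{proof}

\subsection{Choice of the center}

The next lemma is the heart of the argument.

\begin{lemma}\label{center}
There is a point $z\in\R^N$ such that
\[
\Q(E)\geq 2\omega_N\int_E w(x-z)\,dx\,.
\]
\end{lemma}
\begin{proof}
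Let
\[
G=\Big\{x\in E:\ |E\cap B_x(4)|>\frac{\omega_N}2\Big\}\,,
\]
which is measurable since $|E\cap B_x(4)|$ is continuous in $x$. Two balls that each contain more than half of $E$ must meet, so $|x-y|<8$ for all $x,y\in G$. Let $z$ be the barycenter of the bounded set $G$ (any point, if $|G|=0$), and translate $E$ so that $z=0$. Then $\int_G x\,dx=0$, and expanding the square we find
\begin{equation}\label{inside}
\iint_{G\times G}\big(|x-y|^2\wedge 64\big)=\iint_{G\times G}\big(|x|^2+|y|^2\big)\geq\iint_{G\times G}\big(w(x)+w(y)\big)\,.
\end{equation}
The set of the remaining pairs, $Z=(E\times E)\setminus(G\times G)$, contains $(E\setminus G)\times E$ and has measure $|Z|\leq 2\omega_N|E\setminus G|$. If $x\in E\setminus G$, then the points $y\in E$ with $|x-y|^2\geq 16$ fill a volume at least $\omega_N/2$. Since $w\leq 2$, it follows that
\begin{equation}\label{outside}
\iint_Z\big(|x-y|^2\wedge 64\big)\geq 8\omega_N|E\setminus G|\geq 4|Z|\geq\iint_Z\big(w(x)+w(y)\big)\,.
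\end{equation}
The sum of \eqref{inside} and \eqref{outside} is the required inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{reduction}]
Take $z$ from Lemma~\ref{center} and translate $E$ so that $z=0$. On the unit ball neither truncation is active, so $\Q(B)=2\omega_N\int_B|x|^2\,dx=2\omega_N\int_B w$. The two lemmas and the equality $|E|=|B|$ then give
\[
\frac{D(E)}{2\kappa\,\omega_N}\geq\int_E w-\int_B w=\int_{E\setminus B}(w-1)+\int_{B\setminus E}(1-w)\,.
\]
This is \eqref{weighted}, because $w<1$ in $B$ and $w\geq 1$ outside $B$.
\end{proof}

\section{Conclusion}

It remains to observe that the weight in \eqref{weighted} is small only on a thin shell.

\begin{proof}[Proof of Theorem~\ref{main}]
Translate $E$ so that \eqref{weighted} holds with $z=0$, and let
\[
m=|B\setminus E|=\frac{|E\Delta B|}2\geq\frac{\delta(E)}2\,.
\]
For $0<t<1$ the shell $\{x\in B:\,1-|x|^2\leq t\}$ has volume $\omega_N\big(1-(1-t)^{N/2}\big)\leq N\omega_Nt/2$, by Bernoulli's inequality. Since $2m/(N\omega_N)\leq 1$, we deduce
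\begin{equation}\label{layer}\begin{split}
\int_{B\setminus E}(1-|x|^2)\,dx&=\int_0^1\big|\{x\in B\setminus E:\,1-|x|^2>t\}\big|\,dt\\
&\geq\int_0^{2m/(N\omega_N)}\Big(m-\frac{N\omega_N}2\,t\Big)\,dt=\frac{m^2}{N\omega_N}\,.
\end{split}\end{equation}
As $|w-1|=1-|x|^2$ in $B$, estimates \eqref{weighted} and \eqref{layer} yield
\[
D(E)\geq\frac{2\kappa}N\,m^2\geq\frac\kappa{2N}\,\delta(E)^2=\frac{N-\alpha}{256\,N\,8^{N-\alpha}}\,\delta(E)^2\,,
\]
which is \eqref{sharp}.
\end{proof}

\begin{remark}
In the range $1<\alpha<N$ considered in \cite{FP}, Proposition~\ref{reduction} loses only a constant factor: for every $z\in\R^N$,
\begin{equation}\label{converse}
D(E)\leq C'(N,\alpha)\int_{E\Delta B_z}|w(x-z)-1|\,dx\,.
\end{equation}
To see this, take $z=0$, and let $f=\chi_E-\chi_B$ and $\psi(x)=\int_B|x-y|^{\alpha-N}\,dy$. The function $\psi$ is radial and bounded. It is also Lipschitz, since for $\alpha>1$ the gradient of the kernel is integrable near the origin and bounded elsewhere. Calling $\psi_1$ its value on $\partial B$, we thus have $2|\psi-\psi_1|\leq C'\big(1\wedge\big||x|-1\big|\big)\leq C'|w-1|$. Moreover the kernel $|x|^{\alpha-N}$ is positive definite, being a superposition of Gaussians with positive weights. Since $\int f=0$, we obtain
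\[
D(E)=-2\int_{\R^N}\psi f-\int_{\R^N}\int_{\R^N}\frac{f(x)f(y)}{|x-y|^{N-\alpha}}\,dy\,dx\leq 2\int_{\R^N}(\psi_1-\psi)f\,,
\]
and \eqref{converse} follows. So, for every measurable set of volume $\omega_N$, the deficit is comparable to the infimum over $z$ of the integral in \eqref{converse}. This is a global counterpart of the equivalence for nearly spherical sets noted at the end of \cite{FP}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BC} A.~Burchard, G.~R.~Chambers, \emph{Geometric stability of the Coulomb energy}, Calc. Var. Partial Differential Equations {\bf 54} (2015), 3241--3250.

\bibitem{BC2} A.~Burchard, G.~R.~Chambers, \emph{A stability result for Riesz potentials in higher dimensions}, arXiv:2007.11664 (2020).

\bibitem{C} M.~Christ, \emph{A sharpened Riesz--Sobolev inequality}, arXiv:1706.02007 (2017).

\bibitem{FL} R.~L.~Frank, E.~H.~Lieb, \emph{Proof of spherical flocking based on quantitative rearrangement inequalities}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) {\bf 22} (2021), 1241--1263.

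\bibitem{FP} N.~Fusco, A.~Pratelli, \emph{Sharp stability for the Riesz potential}, ESAIM Control Optim. Calc. Var. {\bf 26} (2020), Paper No.~113.

\bibitem{HS} D.~Hsu, S.~Sabato, \emph{Loss minimization and parameter estimation with heavy tails}, J. Mach. Learn. Res. {\bf 17} (2016), Paper No.~18.

\bibitem{LL} E.~H.~Lieb, M.~Loss, \emph{Analysis}, second edition, Graduate Studies in Mathematics {\bf 14}, American Mathematical Society, 2001.

\bibitem{G} \emph{Minimizers for Gamow's liquid drop model with fractional perimeter}, preprint, arXiv:2612.28846 (2026).

\bibitem{NY} A.~S.~Nemirovsky, D.~B.~Yudin, \emph{Problem complexity and method efficiency in optimization}, Wiley, 1983.

\bibitem{YY} X.~Yan, Y.~Yao, \emph{Sharp stability for the interaction energy}, Arch. Ration. Mech. Anal. {\bf 246} (2022), 603--629; arXiv:2008.07502.

\end{thebibliography}

\end{document}
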